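\documentclass[a4paper,11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hy}{\mathbb H}
\newcommand{\D}{\mathcal D}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The first excited state at the critical exponent]{The first excited state of
complex and vector field equations with critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study finite energy solutions $u:\R^N\to\R^m$ of $-\Delta u=|u|^{4/(N-2)}u$. For $m=2$
these are the stationary states of the energy-critical Schr\"odinger equation. For every
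$N\ge3$ and $m\ge2$ we prove that, among the solutions which are not ground states, there
is one of least energy. The proof combines minimization under a twisted polygonal
symmetry with a nonexistence theorem of Bahri--Xu type for systems of vector point charges.
\end{abstract}

\maketitle

\section{Introduction}

A self-focusing wave field is described by the nonlinear Schr\"odinger equation
$i\partial_t\Psi+\Delta\Psi+|\Psi|^{p-1}\Psi=0$. In dimension $N\ge3$ its energy is scale
invariant exactly when $p=\frac{N+2}{N-2}$. The time-independent states of finite energy
then solve, with $\R^m=\C$, the conformally invariant equation
\begin{equation}\label{eq}
 -\Delta u=|u|^{\frac4{N-2}}u,\qquad u\in \D:=D^{1,2}(\R^N;\R^m).
\end{equation}
For $m=1$ this is the Yamabe equation of the round sphere. For general $m$ it governs the
blow-up of strongly coupled critical systems \cite{DH}.

We measure a solution by its energy $E(u)=\int|\nabla u|^2=\int|u|^{2^*}$, where
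$2^*=\frac{2N}{N-2}$. The least positive value is $E_0=S^{N/2}$, where $S$ is the Sobolev
constant. It is taken by the \emph{ground states}
$$
 \zeta\,\delta^{-\frac{N-2}2}U\Big(\frac{x-y}\delta\Big),\qquad
 U(x)=\frac{(N(N-2))^{\frac{N-2}4}}{(1+|x|^2)^{\frac{N-2}2}},\qquad
 |\zeta|=1,\ y\in\R^N,\ \delta>0 .
$$
Every other nontrivial solution will be called an \emph{excited state}. Our subject is the
next level,
$$
 E_*=\inf\{E(u):\ u\text{ is an excited state}\}.
$$
Below $E_*$, Palais--Smale sequences for critical problems can lose compactness only
through ground states (see \cite{St}). So $E_*$ delimits the range in which the noncompact
levels are explicitly known.

The literature deals mainly with real solutions. Excited states were first found by Ding
\cite{Di}. Other families are constructed in \cite{dPMPP,Cl}, and the nondegeneracy of some
nodal solutions is the subject of the recent paper \cite{NP}. For $m=1$, Weth \cite{W}
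proved that $E_*>2E_0$. Clapp, Pistoia and Weth \cite{CPW} showed that $E_*/E_0$ is less
than $18$ if $N=3$, $14$ if $N=4$, $12$ if $N=5,6$ and $10$ if $N\ge7$; see \cite{CMP,CS}
for related equations. As pointed out in \cite{CPW}, these estimates leave open whether the
infimum is attained. We know of no published answer, for any $N$ or $m$. The difficulty is
that no variational characterization of $E_*$ is available. One has to work with a sequence
of exact solutions, with no information on their symmetry or Morse index, and such a
sequence might split into ground states.

We answer the question for complex and vector fields, in all dimensions. Put
$$
 k_N=7\quad\text{if }N=3,\qquad k_N=5\quad\text{if }N\ge4 .
$$

\begin{thm}\label{main}
Let $N\ge3$ and $m\ge2$. Then $E_*$ is attained, and
$$2E_0<E_*<k_NE_0 .$$
Moreover, if $E<\min\{k_NE_0,\,E_*+E_0\}$, the set of excited states with energy at most
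$E$ is compact in $\D$ up to conformal transformations.
\end{thm}

The hypothesis $m\ge2$ is needed for the upper bound, and the real scalar case is not
settled here.

The proof compares two integers: the number of ground states which suffices to form a
bound state, and the number which is necessary for a sequence of solutions to split.

For the first one we put $k_N$ ground states on a regular polygon, with a phase that winds
once around it. Polygonal test functions and the threshold $k^{2/N}S$ go back to Terracini
\cite{Te}, and they are also the tool of \cite{CPW}. Abatangelo and Terracini \cite{AT}
used them with rotating phases, for large $k$, in the presence of a magnetic potential.
Similar rings of solitons are known in optics \cite{DK}. Here $k$ has to be as small as
possible. For $N=4$ the leading interaction on the pentagon vanishes, and we must compute the
next term.

For the second integer, we show that splitting produces distinct points
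$x_1,\dots,x_k\in\R^N$ and nonzero \emph{charges} $q_1,\dots,q_k\in\R^m$ such that
\begin{equation}\label{BX}
 \sum_{j\ne i}\frac{q_j}{|x_i-x_j|^{N-2}}=0,\qquad
 \sum_{j\ne i}(q_i\cdot q_j)\frac{x_i-x_j}{|x_i-x_j|^{N}}=0\qquad(i=1,\dots,k).
\end{equation}

\begin{thm}\label{nobal}
Let $N\ge3$, $m\ge1$ and $2\le k<k_N$. Then \eqref{BX} has no solution with distinct points
and nonzero charges.
\end{thm}

For $N=3$ and $m=1$, nonexistence for all $k$ is equivalent to a conjecture of Bahri and Xu
\cite{BX}, who treated $k\le3$. The equivalence is due to Chen, Ge, Jia and Lu \cite{CGJL},
who also settled $k\le5$ and the case of collinear points. We need six points and vector
charges. For vector charges some restriction on $k$ is unavoidable, since for $N=4$ there is
a solution with $k=5$ (Remark \ref{pent}).

Section 2 collects the functional framework. Section 3 contains the upper bound for $E_*$.
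In Section 4 we derive \eqref{BX} from the loss of compactness, and in Section 5 we prove
Theorem \ref{nobal}. Theorem \ref{main} is deduced in Section 6.

\section{Functional setting}

We write $s=N-2$ and $p=2^*-1$. Solutions of \eqref{eq} are the critical points on $\D$ of
$$I(u)=\frac12\int|\nabla u|^2-\frac1{2^*}\int|u|^{2^*}.$$
For a function $Q$ and a point $X=(y,\delta)$ of $\Hy=\R^N\times(0,\infty)$ we set
$Q_X=\delta^{-s/2}Q((\cdot-y)/\delta)$. We give $\Hy$ its hyperbolic distance,
\begin{equation}\label{hyp}
 \cosh\dist(X,X')=\frac{\delta^2+\delta'^2+|y-y'|^2}{2\delta\delta'} .
\end{equation}

The following facts are classical. The conformal group of $\R^N\cup\{\infty\}$ acts
isometrically on $\D$ and on $L^{2^*}$, and preserves \eqref{eq}. On the family $\{U_X\}$ it
acts as the isometry group of $\Hy$. Solutions are of class $C^2$, and by the Kelvin
transform they are $O(|x|^{-s})$ at infinity. Hence $|u|^p\in L^1$, and $u$ is the Newtonian
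potential of $|u|^{p-1}u$. The functions $U_X$ are the only positive scalar solutions
\cite{CGS}, and their multiples are the only extremals of the Sobolev inequality.

\begin{lem}\label{two}
Every excited state satisfies $E(u)>2E_0$.
\end{lem}

\begin{proof}
For $\xi\in\R^m$ the function $v=\xi\cdot u$ solves $-\Delta v=|u|^{p-1}v$. Suppose that
none of these functions changes sign, and pick $x_0$ with $u(x_0)\ne0$. By the strong
maximum principle $\xi\cdot u\equiv0$ whenever $\xi\perp u(x_0)$. So $u$ is a unit vector
times a positive solution, that is, a ground state.

Hence some $v$ changes sign. Testing with $v^\pm$ we get
$$
 S\|v^\pm\|_{2^*}^2<\int|\nabla v^\pm|^2\le
 \Big(\int_{\{\pm v>0\}}|u|^{2^*}\Big)^{2/N}\|v^\pm\|_{2^*}^2 .
$$
The first inequality is strict because $v^\pm$ vanishes somewhere. Thus each of the two
sets $\{\pm v>0\}$ carries more than $E_0$ of the integral of $|u|^{2^*}$.
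\end{proof}

Next we record the decomposition of Palais--Smale sequences \cite{St} in the form that we
need. It rests on the following fact, contained in \cite{So}: if a bounded sequence in
$D^{1,2}(\R^N)$ does not tend to zero in $L^{2^*}$, then after translations and dilations a
subsequence has a nonzero weak limit.

\begin{lem}\label{prof}
Let $(u_n)$ be bounded in $\D$, with $I'(u_n)\to0$. Along a subsequence there are
nontrivial solutions $Q^1,\dots,Q^J$, $J\ge0$, and points $X_j^n\in\Hy$ such that
$$
 \dist(X_i^n,X_j^n)\to\infty\ \ (i\ne j),\qquad
 u_n-\sum_{j=1}^JQ^j_{X_j^n}\to0\ \text{ in }L^{2^*}.
$$
If $H\in C^1(\R^m)$ is positively homogeneous of degree $2^*$, then
$\int H(u_n)\to\sum_j\int H(Q^j)$.
\end{lem}

\begin{proof}
Suppose that $Q^1,\dots,Q^J$ are nonzero weak limits of mutually diverging rescalings of
$u_n$, and let $r_n=u_n-\sum_jQ^j_{X_j^n}$. Each $Q^j$ solves \eqref{eq}, and
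$\|\nabla u_n\|_2^2=\sum_jE(Q^j)+\|\nabla r_n\|_2^2+o(1)$. If $r_n\not\to0$ in $L^{2^*}$, we
apply the fact above to one of its components and find a rescaling of $r_n$ with a nonzero
weak limit. This rescaling diverges from the previous ones, along which
$r_n\rightharpoonup0$. So the limit is also a weak limit of the rescaled $u_n$, and we call
it $Q^{J+1}$. The process stops because $E(Q^j)\ge E_0$.

The last assertion follows from
$|H(\sum_j a_j)-\sum_j H(a_j)|\le C\sum_{i\ne j}|a_i|^p|a_j|$, since the mixed integrals
of diverging rescalings tend to zero.
\end{proof}

When $Q^j$ is a ground state we move $X^n_j$ by a bounded distance, so that
$Q^j=\zeta_jU$.

\section{Solutions with a twisted symmetry}

In this section $\R^m=\C$. Let $\mathcal R$ be the rotation by $2\pi/k$ in the first two
variables, let $\omega=\e^{2\pi i/k}$, and define
$$
 \D_k=\{u\in\D:\ u\circ\mathcal R=\omega u\},\qquad
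 S_k=\inf_{u\in\D_k\setminus\{0\}}\frac{\|\nabla u\|_2^2}{\|u\|_{2^*}^2}.
$$

\begin{prop}\label{thr}
If $S_k<k^{2/N}S$, there is an excited state with energy less than $kE_0$.
\end{prop}

\begin{proof}
Ekeland's principle gives a bounded Palais--Smale sequence $(u_n)$ for $I|_{\D_k}$ with
$\int|u_n|^{2^*}\to S_k^{N/2}$. By invariance $\nabla I(u_n)\in\D_k$, so Lemma \ref{prof}
applies, and $0<\sum_jE(Q^j)<kE_0$.

Suppose that all the profiles are ground states $\zeta_jU$, so that $1\le J<k$. For a smooth
function $h$ on the unit circle, take $H(z)=|z|^{2^*}h(z/|z|)$. Since
$\int H(\omega u_n)=\int H(u_n)$, we obtain $\sum_jh(\omega\zeta_j)=\sum_jh(\zeta_j)$. So
the family $(\zeta_j)$, counted with multiplicity, is invariant under multiplication by
$\omega$. Then $k$ divides $J$, which is impossible.
\end{proof}

\begin{prop}\label{upper}
For $k=k_N$ we have $S_k<k^{2/N}S$.
\end{prop}

Let $x_j=\mathcal R^jx_0$, for $j$ modulo $k$, be the vertices of a regular polygon with
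side $1$ centred at the origin. Put $d_{ij}=|x_i-x_j|$ and $\theta_j=2\pi j/k$. We test the
quotient on
$$u=\sum_j\omega^jU_j\in\D_k,\qquad U_j=U_{(x_j,\delta)},\qquad\delta\to0 .$$
We write $\varphi=\frac{1+\sqrt5}2$ and $\psi=1/\varphi=\varphi-1$. For $k=5$ the diagonals
have length $\varphi$, and $2\cos\theta_1=\psi$, $2\cos\theta_2=-\varphi$.

\subsection{The case $N\ne4$}
We have $\|\nabla u\|_2^2=kE_0+a$, where, with a constant $c_N>0$,
$$
 a=\sum_{i\ne j}\cos(\theta_i-\theta_j)\int U_i^pU_j=c_Nk\,\sigma\,\delta^{s}+o(\delta^s),
 \qquad \sigma=\sum_{j=1}^{k-1}\frac{\cos\theta_j}{d_{0j}^{\,s}} .
$$
On each of the disjoint balls $B_{1/2}(x_i)$, convexity gives
$$|u|^{2^*}\ge U_i^{2^*}+2^*U_i^p\sum_{j\ne i}\cos(\theta_i-\theta_j)U_j .$$
The integrals of $U_i^{2^*}$ and $U_i^pU_j$ outside this ball are $O(\delta^N)$. Hence
$\int|u|^{2^*}\ge kE_0+2^*a-C\delta^N$, and
$$
 S_k\le k^{2/N}S\Big(1-\frac a{kE_0}+o(\delta^s)\Big).
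$$
It remains to check that $\sigma>0$. For $N\ge5$ and $k=5$ we have
$\sigma=\varphi^{-1}-\varphi^{1-s}>0$. For $N=3$ and $k=7$,
$$
 \frac{\sigma}{2\sin(\pi/7)}=\sum_{j=1}^3\frac{\cos(2\pi j/7)}{\sin(\pi j/7)}
 >1.43-0.29-0.93>0 .
$$

\subsection{The case $N=4$}
Now $k=5$ and $\sigma=0$. Put $\rho_j=\delta^2+|x-x_j|^2$ and $W_j=\delta/\rho_j$, so that
$U_j=\sqrt8\,W_j$ and $-\Delta W_j=8W_j^3$. We abbreviate
$[f]=\frac1{2\pi^2}\int_{\R^4}f$; thus $[W_j^4]=\frac1{12}$. The next lemma is proved in
Subsection \ref{ssint}.

\begin{lem}\label{ints}
For distinct $i,j,l$, as $\delta\to0$,
\begin{align*}
 [W_i^3W_j]&=\frac{\delta^2}{4d_{ij}^2}-\frac{\delta^4}{2d_{ij}^4}+o(\delta^4),\\
 [W_i^2W_j^2]&=\frac{\delta^4}{d_{ij}^4}\Big(2\log\frac{d_{ij}}\delta-1\Big)+o(\delta^4),\\
 [W_i^2W_jW_l]&=\frac{\delta^4}{d_{ij}^2d_{il}^2}\log\frac{d_{ij}d_{il}}{d_{jl}\,\delta}
 +o(\delta^4).
\end{align*}
\end{lem}

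For $w=\sum_j\omega^jW_j$ we have, exactly,
$$
 \tfrac18\big[|\nabla w|^2\big]=\tfrac5{12}+a,\qquad \big[|w|^4\big]=\tfrac5{12}+4a+b,\qquad
 a=\sum_{i\ne j}\cos(\theta_i-\theta_j)[W_i^3W_j].
$$
Here $b$ collects the monomials of $|w|^4$ in which no index occurs more than twice. The
quotient of $w$ is less than $\sqrt5\,S$ if and only if
$(\frac5{12}+a)^2<\frac5{12}(\frac5{12}+4a+b)$, that is,
\begin{equation}\label{goal}
 a^2<\tfrac5{12}(2a+b).
\end{equation}
By Lemma \ref{ints} and $\sigma=0$,
$$a=-\tfrac52(\psi-\psi^3)\delta^4+o(\delta^4)=-\tfrac52\psi^2\delta^4+o(\delta^4).$$

In $|w|^4$, the coefficient of $W_i^2W_j^2$ is $4+2\cos2(\theta_i-\theta_j)$. The
coefficient of $W_i^2W_jW_l$ is
$4\cos(2\theta_i-\theta_j-\theta_l)+8\cos(\theta_j-\theta_l)$, and that of $W_0W_1W_2W_3$
is $8(1+\cos\theta_1+\cos\theta_2)=4$. To integrate the last monomial we observe that
$x_3-x_0=\varphi(x_2-x_1)$. So $\rho_0=\rho_3-\varphi\rho_2+\varphi\rho_1$, and
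$$W_0W_1W_2W_3=W_0^2\,(W_1W_2-\varphi W_1W_3+\varphi W_2W_3).$$
With $L=\log(1/\delta)$ and $\ell=\log\varphi$, the terms of $b$ are therefore as follows.
The second column counts the images of a monomial under the symmetries of the pentagon.
$$
\begin{array}{c|c|c|c}
 \text{monomial}&\text{number}&\text{coefficient}&\delta^{-4}[\ \cdot\ ]\text{ up to }o(1)\\
 \hline
 W_0^2W_1^2&5&4-\varphi&2L-1\\
 W_0^2W_2^2&5&4+\psi&\psi^4(2L+2\ell-1)\\
 W_0^2W_1W_4&5&-4\psi&L-\ell\\
 W_0^2W_2W_3&5&4\varphi&\psi^4(L+2\ell)\\
 W_0^2W_1W_2&10&4\psi-2\varphi&\psi^2(L+\ell)\\
 W_0^2W_1W_3&10&2\psi-4\varphi&\psi^2L\\
 W_0W_1W_2W_3&5&4&(\psi^2+2\psi^3)\ell
\end{array}
$$
We add them up using $\psi^2=1-\psi$. The terms in $L$ cancel, and
$b=5\big((30\psi-10)\ell-8\psi^2\big)\delta^4+o(\delta^4)$. Hence
$$
 2a+b=5\big((30\psi-10)\log\varphi-9\psi^2\big)\delta^4+o(\delta^4).
$$
Since $(30\psi-10)\log\varphi>4.1$ and $9\psi^2<3.5$, while $a^2=O(\delta^8)$, inequality
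\eqref{goal} holds for small $\delta$. This completes the proof of Proposition
\ref{upper}.\qed

\begin{rem}\label{pent}
For $N=4$ the pentagon with charges $q_j=\omega^j$ solves \eqref{BX}. The first equation
is $\sigma=0$. By symmetry the second sum is a multiple of $x_i$, and its scalar product
with $x_i$ is $\sigma/2$.
\end{rem}

\subsection{Proof of Lemma \ref{ints}}\label{ssint}
The equation $-\Delta W_i=8W_i^3$ gives $[W_i^3\,|x-y|^{-2}]=W_i(y)/4$. Writing
$W_j=\delta|x-x_j|^{-2}-\delta^3\rho_j^{-1}|x-x_j|^{-2}$, we get
$$
 [W_i^3W_j]=\frac{\delta^2}{4(d_{ij}^2+\delta^2)}
 -\delta^4\big[\delta^2\rho_i^{-3}\,\rho_j^{-1}|x-x_j|^{-2}\big].
$$
The function $\delta^2\rho_i^{-3}$ concentrates at $x_i$, with
$[\delta^2\rho_i^{-3}]=\frac14$, and a neighbourhood of $x_j$ contributes
$O(\delta^2\log\frac1\delta)$ to the last bracket. So this bracket tends to
$1/(4d_{ij}^4)$, which proves the first formula.

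For the other two, put $\eps=\delta\sqrt\e$. For fixed $r>0$,
$$\int_0^r\frac{t^3\,dt}{(\delta^2+t^2)^2}=\int_\eps^r\frac{dt}t+o(1).$$
Thus, with an error $o(1)$ in $[\rho_i^{-2}\rho_j^{-1}\rho_l^{-1}]$ and
$[\rho_i^{-2}\rho_j^{-2}]$, we may set $\delta=0$ in the integrand, provided we remove the
ball of radius $\eps$ around each double pole. Now take $x_i=0$ and change variables by the
inversion $x'=x/|x|^2$. Up to $o(1)$, the two integrals become
$$
 \frac1{2\pi^2d_{ij}^2d_{il}^2}\int_{B_{1/\eps}}\frac{dx'}{|x'-x_j'|^2|x'-x_l'|^2},\qquad
 \frac1{2\pi^2d_{ij}^4}\int_{B_{1/\eps}\setminus B_{\eps/d_{ij}^2}(x_j')}
 \frac{dx'}{|x'-x_j'|^4}.
$$
The second equals $2d_{ij}^{-4}\log(d_{ij}/\eps)+o(1)$. In the first, the mean of
$|x'-x_l'|^{-2}$ over the sphere of radius $t$ around $x_j'$ is $\max(t,d')^{-2}$, where
$d'=|x_j'-x_l'|=d_{jl}/(d_{ij}d_{il})$. So it equals
$d_{ij}^{-2}d_{il}^{-2}\big(\frac12-\log(\eps d')\big)+o(1)$. Substituting
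$\eps=\delta\sqrt\e$ gives the claim.\qed

\section{Loss of compactness}

The use of Pohozaev identities on a harmonic blow-up limit goes back to Schoen \cite{Sc};
for systems see \cite{DH}. Our solutions have no sign, so there is no Harnack inequality. We
replace it by a suitable choice of conformal frame and an estimate in $L^p$.

\begin{prop}\label{split}
Let $(u_n)$ be solutions of \eqref{eq} such that
$r_n:=u_n-\sum_{j=1}^J\zeta_jU_{X_j^n}\to0$ in $L^{2^*}$, where $J\ge2$, $|\zeta_j|=1$ and
$\dist(X_i^n,X_j^n)\to\infty$ for $i\ne j$. Then \eqref{BX} has a solution with $k$ distinct
points and nonzero charges, for some $2\le k\le J$.
\end{prop}

\begin{proof}
We pass to subsequences freely, and write $X_j^n=(y_j^n,\delta_j^n)$.

\emph{Step 1: the frame.} We may assume that the least of the mutual distances is
$\dist(X_1^n,X_2^n)=2R_n$. After a conformal transformation, the midpoint of $X_1^n$ and
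$X_2^n$ is $o=(0,1)$. By the triangle inequality $\dist(o,X_j^n)\ge R_n$ for all $j$, with
equality for $j=1,2$. So each $X_j^n$ tends to a point $y_j$ of the sphere at infinity.
After one more transformation, which fixes $o$, all the $y_j$ lie in $\R^N$.

Let $\eps_n=\e^{-R_n}$. By \eqref{hyp}, $\delta_j^n/\eps_n\to\lambda_j\in[0,\infty)$, and
$\lambda_1,\lambda_2>0$. Let $\Lambda=\{j:\lambda_j>0\}$. For distinct $i,j\in\Lambda$,
\eqref{hyp} and $\dist(X_i^n,X_j^n)\ge2R_n$ give $|y_i-y_j|^2\ge\lambda_i\lambda_j>0$.

\emph{Step 2: an estimate in $L^p$.} Let $\eta_n=\eps_n^{s/2}$, and note that
$\int U_{(y,\delta)}^p=\delta^{s/2}\int U^p$. We claim that
\begin{equation}\label{Lp}
 \int|r_n|^p=o(\eta_n).
\end{equation}
Put $M_n=\int|u_n|^p<\infty$. The weak type estimate for the Newtonian potential gives
$|\{|u_n|>t\}|\le C(M_n/t)^{N/s}$. For a measurable set $G$ and $\tau>0$, splitting at the
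level $\tau$ yields
$$
 \int_G|u_n|^p\le CM_n^{N/s}\tau^{2/s}+\tau^{-1}\int_G|u_n|^{2^*}.
$$
With $\tau=\|u_n\|^2_{L^{2^*}(G)}/M_n$ this becomes
\begin{equation}\label{interp}
 \int_G|u_n|^p\le CM_n\|u_n\|_{L^{2^*}(G)}^{p-1}.
\end{equation}

Fix $T>1$ and let $K_n=\bigcup_jB_{T\delta_j^n}(y_j^n)$. By H\"older's inequality
$\int_{K_n}|r_n|^p=o(\eta_n)$. Hence $\int_{K_n}|u_n|^p\le(C+o(1))\eta_n$, with $C$
independent of $T$. On the other hand
$\limsup_n\|u_n\|_{L^{2^*}(\R^N\setminus K_n)}\to0$ as $T\to\infty$. So \eqref{interp},
with $G=\R^N\setminus K_n$ and $T$ large, gives first $M_n\le C\eta_n$, and then
$$
 \lim_{T\to\infty}\limsup_{n\to\infty}\ \eta_n^{-1}\int_{\R^N\setminus K_n}|u_n|^p=0 .
$$
The same holds for each $U_{X_j^n}$ in place of $u_n$, and \eqref{Lp} follows.

\emph{Step 3: the harmonic limit.} The points $y_j$, $j\in\Lambda$, are distinct, so
\eqref{Lp} implies
$$\eta_n^{-1}\Big(|u_n|^{p-1}u_n-\sum_{j\in\Lambda}\zeta_jU^p_{X_j^n}\Big)\to0
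\quad\text{in }L^1 .$$
Taking potentials, we find that in $L^1_{loc}$
$$
 V_n:=\frac{u_n}{\eta_n}\to V=\sum_{j\in\Lambda}\frac{q_j}{|x-y_j|^{s}},\qquad
 q_j=U(0)\lambda_j^{s/2}\zeta_j\ne0 .
$$
Away from $y_1,\dots,y_J$ we have $u_n\to0$ in $L^{2^*}_{loc}$. Moser iteration for
$-\Delta|u_n|\le|u_n|^p$ shows that this convergence is locally uniform. Since
$-\Delta V_n=|u_n|^{p-1}V_n$, interior estimates give $V_n\to V$ in
$C^1_{loc}(\R^N\setminus\{y_1,\dots,y_J\})$.

\emph{Step 4: conservation laws.} Fix $i\in\Lambda$. For a solution $u$ put
$$\mathcal T_{ab}=\partial_au\cdot\partial_bu
-\delta_{ab}\Big(\frac12|\nabla u|^2-\frac1{2^*}|u|^{2^*}\Big).$$
The following vector fields, whose components are indexed by $a$, are divergence free on
$\R^N$:
$$
 u^\alpha\partial_au^\beta-u^\beta\partial_au^\alpha,\qquad
 \sum_b\mathcal T_{ab}\,(x-y_i)_b+\frac s2\,u\cdot\partial_au,\qquad \mathcal T_{ab}.
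$$
So for $u=u_n$ their fluxes through $\partial B_r(y_i)$ vanish. We divide by $\eta_n^2$ and
let $n\to\infty$, with $r$ small. The term $|u_n|^{2^*}$ disappears, and the corresponding
fluxes of $V$ vanish.

Write $V=q_i|x-y_i|^{-s}+h$, with $h$ harmonic near $y_i$. The terms quadratic in $q_i$
have zero flux. As $r\to0$, the three fluxes tend to nonzero multiples of
$$q_i^\alpha h^\beta(y_i)-q_i^\beta h^\alpha(y_i),\qquad q_i\cdot h(y_i),\qquad
 q_i\cdot\partial_bh(y_i).$$
The vanishing of the first two means that $h(y_i)=0$. Together with the third, this is
\eqref{BX} for the points $y_j$, $j\in\Lambda$.
\end{proof}

\section{Balanced configurations}

We first put \eqref{BX} in conformally invariant form. On $\R\times\R^N\times\R$ consider
the Lorentz product
$$\langle(a,x,b),(a',x',b')\rangle=ab'+a'b-2x\cdot x' .$$
The null vectors $v(x)=(1,x,|x|^2)$ satisfy $\langle v(x),v(x')\rangle=|x-x'|^2$. Together
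with $v(\infty)=(0,0,1)$, they represent all the rays of the future light cone.

\begin{defn}
A \emph{balanced configuration} consists of $k\ge2$ pairwise nonproportional future null
vectors $v_i$ and nonzero charges $q_i\in\R^m$ such that, with
$d_{ij}=\langle v_i,v_j\rangle^{1/2}$,
\begin{equation}\label{PF}
 \sum_{j\ne i}\frac{q_j}{d_{ij}^{\,s}}=0,\qquad
 \sum_{j\ne i}\frac{q_i\cdot q_j}{d_{ij}^{\,s+2}}\,v_j\in\R v_i\qquad(i=1,\dots,k).
\end{equation}
Its \emph{interaction matrix} $A$ has entries $A_{ij}=d_{ij}^{-s}$ for $i\ne j$, and
$A_{ii}=0$. Its \emph{stress matrix} $\Omega$ has entries
$\Omega_{ij}=(q_i\cdot q_j)d_{ij}^{-s-2}$ for $i\neq j$, and the diagonal determined by
$\sum_j\Omega_{ij}v_j=0$.
\end{defn}

A solution of \eqref{BX} gives a balanced configuration with $v_i=v(x_i)$. Indeed
$\sum_{j\ne i}\Omega_{ij}(v_j-v_i)=0$, because
$|x_j|^2-|x_i|^2=|x_j-x_i|^2+2x_i\cdot(x_j-x_i)$.

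Conditions \eqref{PF} are preserved by Lorentz transformations and by the rescalings
$(v_i,q_i)\mapsto(\lambda_i^2v_i,\lambda_i^sq_i)$, $\lambda_i>0$. These operations do not
change the signs of the entries of $\Omega$. Given a future null vector $v$, we may therefore
\emph{send $v$ to infinity}: we arrange that $v=v(\infty)$, and that $v_j=v(x_j)$ for every
$v_j$ not proportional to $v$.

Any three of the $v_i$ are independent, and they all lie in a three-dimensional space
exactly when the corresponding points are concyclic. Moreover
\begin{equation}\label{ranks}
 \rank(d_{ij}^2)\le\dim\operatorname{span}(v_i)\le k-\rank\Omega,\qquad
 \dim\operatorname{span}(q_i)\le k-\rank A .
\end{equation}
The principal blocks of $A$ of size $2$ and $3$ are invertible. Hence $k\ge4$, and for
$k=4$ all the charges are parallel.

\subsection{Parallel charges}

\begin{prop}\label{real}
There is no balanced configuration with parallel charges and $k<k_N$.
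\end{prop}

\begin{proof}
We regard the $q_i$ as real numbers. All the off-diagonal entries of $\Omega$ are nonzero.

\emph{Rank one.} If $\rank\Omega=1$, then $d_{ij}^2=\lambda_i\lambda_j$ for $i\ne j$, with
suitable $\lambda_i>0$. A matrix of this form with zero diagonal is invertible, against
\eqref{ranks}. So $\rank\Omega\ge2$ and $k\ge5$. This settles $N\ge4$, and from now on
$N=3$.

\emph{Concyclic points.} This case is due to \cite{CGJL}; here is a short argument. The
charges take both signs, so $\sum_jq_j\langle v,v_j\rangle^{-1/2}$ vanishes at some point
$v$ of the circle. We send it to infinity. Then the $x_j$ lie on a line, which we identify
with $\R$, and $\sum_jq_j=0$. The symmetric matrix $\Omega$ annihilates the vectors $(1)$,
$(x_j)$ and $(x_j^2)$. Therefore
$$
 0=\sum_{i,j}\Omega_{ij}(x_i-x_j)^4=\sum_{i,j}q_iq_j|x_i-x_j|
 =-2\int_\R\Big(\sum_{x_j<t}q_j\Big)^2dt<0,
$$
which is absurd.

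\emph{The remaining case.} By \eqref{ranks} we are left with $k=6$ and $\rank\Omega=2$.
Rescale so that $q_i=\pm1$. There are a nondegenerate symmetric form $B$ on $\R^2$ and
vectors $g_i$ with $B(g_i,g_j)=q_iq_j\Omega_{ij}$, which equals $d_{ij}^{-3}>0$ for
$i\ne j$. The $g_i$ lie in an open half-plane. Otherwise a convex combination of three of
them would vanish, and we could pair it with a fourth.

So, in suitable coordinates and after relabelling, $g_i$ is a positive multiple of
$(1,a_i)$, with $a_1\le\dots\le a_6$. Put $b(a,a')=B((1,a),(1,a'))$. By \eqref{ranks}, the
matrix with zero diagonal and off-diagonal entries $b(a_i,a_j)^{-2/3}$ has a kernel of
dimension at least $2$. Choose $\gamma\ne0$ in this kernel with $\gamma_1=0$, and consider
$$F(a)=\sum_{\gamma_j\ne0}\gamma_j\,b(a,a_j)^{-2/3}$$
on the open interval $\mathcal J$ where all the $b(\cdot,a_j)$ in this sum are positive.

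If $\gamma_i=0$, then $a_i\in\mathcal J$ and $F(a_i)=0$. If $b(a_i,a_i)>0$, then
$a_i\in\mathcal J$ and $F(a_i)=\gamma_ib(a_i,a_i)^{-2/3}$. The latter applies to
$2\le i\le5$, since the affine function $b(\cdot,a_i)$ is then positive on $[a_1,a_6]$. If
$\gamma_6\ne0$ and $b(a_6,a_6)\le0$, then $b(\cdot,a_6)$ vanishes at a point of
$(a_5,a_6]$, and $F$ has the sign of $\gamma_6$ just to the left of this point.

In all cases $F$ takes the signs of $\gamma_1=0,\gamma_2,\dots,\gamma_6$ along a
nondecreasing sequence in $\mathcal J$, and equal $a_j$ carry coefficients of equal sign.
So, if $\gamma$ has $\nu$ changes of sign, $F$ has $\nu+1$ distinct zeros, one of them
being $a_1$.

Take an interval $(\alpha,\beta)$ which contains all the $a_j$ with $\gamma_j\ne0$, and
such that $b(\cdot,\alpha)$ and $b(\cdot,\beta)$ are positive at these zeros. Writing
$a_j=(1-t_j)\alpha+t_j\beta$ we have
$$b(a,a_j)=t_j\,b(a,\alpha)\,(\xi(a)+\eta_j),\qquad
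 \xi(a)=\frac{b(a,\beta)}{b(a,\alpha)},\quad\eta_j=\frac{1-t_j}{t_j}.$$
The map $\xi$ is injective because $B$ is nondegenerate. The kernel
$(\xi+\eta)^{-2/3}=c\int_0^\infty\e^{-t\xi}\e^{-t\eta}t^{-1/3}dt$ is strictly totally
positive on $(0,\infty)^2$. Hence it obeys Descartes' rule \cite{Ka}: a nontrivial
combination of the functions $(\xi+\eta_j)^{-2/3}$, ordered by $\eta_j$, has no more
positive zeros than its coefficients have changes of sign. This is a contradiction.
\end{proof}

This proves Theorem \ref{nobal} for $N\ge4$, and for $N=3$, $k\le4$.

\subsection{Vector charges in dimension three}
In the rest of the section $N=3$, so $A_{ij}=1/d_{ij}$.

\begin{lem}\label{sig}
If $k\ge5$, then $\rank A\ge4$. If equality holds, $A$ has one positive and three negative
eigenvalues.
\end{lem}

\begin{proof}
A principal $3\times3$ block has signature $(1,2)$. So, if the lemma fails, $A$ is the Gram
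matrix of null vectors in a space of signature $(2,2)$. We realize this space as
$\R^2\otimes\R^2$ with the form $\det\otimes\det$, whose null vectors are decomposable.
Thus $A_{ij}=\det(a_i,a_j)\det(b_i,b_j)$. Changing the signs of some pairs $(a_i,b_i)$ and
relabelling, we make both determinants positive for $i<j$. The Pl\"ucker relation and the
Cauchy--Schwarz inequality give
$$\sqrt{A_{13}A_{24}}\ge\sqrt{A_{12}A_{34}}+\sqrt{A_{14}A_{23}},$$
and likewise after any cyclic shift of $1,\dots,5$.

Put $\alpha=d_{13}d_{24}$, $\beta=d_{12}d_{34}$ and $\gamma=d_{14}d_{23}$. Then
$\sqrt{\alpha/\beta}+\sqrt{\alpha/\gamma}\le1$, while $\beta\le\alpha+\gamma$ by Ptolemy's
inequality. Since $1/\sqrt3+1/\sqrt2>1$, this forces $\alpha<\gamma/2$, and so
$\alpha\beta/\gamma^2<3/4$. But the product of $\alpha\beta/\gamma^2$ over the five cyclic
shifts equals $1$.
\end{proof}

By \eqref{ranks}, for $k=5$ the charges are parallel, which Proposition \ref{real} excludes.
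It remains to rule out the following situation.
\begin{itemize}
\item[$(*)$] $k=6$, the charges span a plane, and $A_{ij}=\langle w_i,w_j\rangle$ for future
null vectors $w_i$ which span the Lorentz space $\R\times\R^2\times\R$.
\end{itemize}
In this situation the first condition in \eqref{PF} reads $\sum_jq_j\otimes w_j=0$.

Send $v_6$ to infinity. Then $d_{j6}=1$ for $j\le5$, so after a Lorentz transformation also
$w_6=(0,0,1)$ and $w_j=(1,y_j,|y_j|^2)$. The numbers $M_{ij}=q_i\cdot q_j/d_{ij}$ are
invariant under rescaling; put $c_j=M_{6j}=q_6\cdot q_j$. We obtain five distinct points
$x_j\in\R^3$ and five points $y_j\in\R^2$ such that
\begin{equation}\label{frame}
\begin{gathered}
 |y_j-y_l|^2=\frac1{|x_j-x_l|}\quad(j\ne l),\\
 \sum_jc_j=0,\qquad\sum_jc_jx_j=0,\qquad\sum_jc_jy_j=0,\qquad\sum_jc_j|y_j|^2<0 .
\end{gathered}
\end{equation}
The last sum is $-|q_6|^2$. Moreover $\Omega_{66}=-\sum_jc_j|x_j|^2$. We need two
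elementary consequences of \eqref{frame}, which are proved in Subsection \ref{sslem}.

\begin{lem}\label{diag}
If \eqref{frame} holds, then $\sum_jc_j|x_j|^2>0$.
\end{lem}

\begin{lem}\label{line}
Suppose that \eqref{frame} holds and that $x_1,\dots,x_5$ lie on a line, in this order. Let
$$t=\frac{|x_1-x_2|\,|x_3-x_4|}{|x_2-x_3|\,|x_4-x_5|}.$$
Then either $t<1$ and $|c_2|<|c_4|$, or $t>1$ and $|c_2|>|c_4|$.
\end{lem}

\begin{proof}[End of the proof of Theorem \ref{nobal}]
Assume $(*)$. Suppose first that the six points are concyclic, and label them in cyclic
order. The number
$$t=\frac{d_{12}d_{34}d_{56}}{d_{23}d_{45}d_{61}}$$
is invariant under rescaling and under a shift of the labels by two, and it agrees with the
number in Lemma \ref{line}. We apply that lemma three times, sending $v_6$, $v_4$ and $v_2$
to infinity. If $t<1$ we get $|M_{62}|<|M_{64}|<|M_{42}|<|M_{26}|$, and otherwise we get the
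reverse inequalities. Both chains are impossible.

Suppose now that the points are not concyclic. Then $\rank\Omega\le2$ by \eqref{ranks}, so
$\Omega_{ij}=B(g_i,g_j)$ for a symmetric form $B$ on $\R^2$. Lemma \ref{diag}, applied at
each of the six points, gives $B(g_i,g_i)<0$ for all $i$.

If $B$ is not negative definite, then in suitable coordinates
$B=-\xi\xi'+\epsilon\,\eta\eta'$ with $\epsilon\in\{0,1\}$. Let $\sigma_i$ be the sign of
the $\xi$-coordinate of $g_i$. Then $\sigma_i\sigma_j\Omega_{ij}<0$ for all $i,j$. So the
six coplanar vectors $\sigma_iq_i$ have pairwise negative scalar products, which is
impossible.

If $B$ is negative definite, then $G_{ij}=-\Omega_{ij}\,(q_i\cdot q_j)$ is the Gram matrix
of the six vectors $g_i\otimes q_i$ in a Euclidean space of dimension four. So its least
eigenvalue is $0$, and this eigenvalue is multiple. For $i\ne j$ we have $G_{ij}\le0$, with
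equality only if $q_i\cdot q_j=0$. By the Perron--Frobenius theorem $G$ is reducible, so the
charges split into two nonempty, mutually orthogonal groups. Projecting the first condition
in \eqref{PF} on the span of one group, we see that the larger group is balanced by itself.
It has between three and five points, and this has already been excluded.
\end{proof}

\subsection{Proofs of Lemmas \ref{diag} and \ref{line}}\label{sslem}

\begin{proof}[Proof of Lemma \ref{diag}]
For a probability measure $\mu$ on $\{1,\dots,5\}$ put
$$P=\sum_{j\ne l}\mu_j\mu_l|x_j-x_l|^2,\qquad R=\sum_{j\ne l}\mu_j\mu_l|y_j-y_l|^2 .$$
We claim that, if $\mu$ is supported on $n$ points,
\begin{equation}\label{PR}
 PR^2\le\tfrac18\ \ (n\le2),\qquad PR^2<1.46\ \ (n=3),\qquad PR^2<6\ \ (n=4).
\end{equation}
For $n=1$ there is nothing to prove. Otherwise, by scaling we may assume that the closest
pair in the support is $x_1,x_2$, with $|x_1-x_2|=|y_1-y_2|=1$. Any other $y_l$ is at
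distance at least $\frac12$ from $y_1$ or from $y_2$, so $x_l$ is within distance $4$ of
$x_1$ or of $x_2$. Hence the distances $d$ between the $x_j$ in the support lie in
$[1,\rho]$, with $\rho=1,5,9$ for $n=2,3,4$. On this interval
$d^2+\rho(\rho+1)/d\le\rho^2+\rho+1$ by convexity. Therefore
$$P+\rho(\rho+1)R\le\big(1-\tfrac1n\big)(\rho^2+\rho+1).$$
The inequality of arithmetic and geometric means now gives
$$PR^2\le\frac4{\rho^2(\rho+1)^2}\Big(\frac{(n-1)(\rho^2+\rho+1)}{3n}\Big)^3,$$
and \eqref{PR} follows.

Normalize the positive and negative parts of $(c_j)$ to probability measures $\mu_\pm$, and
let $P_\pm,R_\pm$ be the corresponding sums. By \eqref{frame} the two measures have the same
barycentre in $x$ and in $y$, and $R_+<R_-$. We must show that $P_+>P_-$. With respect to
$\mu_+\otimes\mu_-$, the means of $|x_j-x_l|^2$ and of $|x_j-x_l|^{-1}$ are
$\frac12(P_++P_-)$ and $\frac12(R_++R_-)$. By Jensen's inequality,
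$$\Pi:=(P_++P_-)(R_++R_-)^2\ge8 .$$

Suppose that $P_+\le P_-$, and let $n$ be the size of the support of $\mu_-$. If $n\le2$,
then $\Pi\le8P_-R_-^2\le1$. If $n=4$, then $P_+=R_+=0$ and $\Pi<6$. If $n=3$, then $\mu_+$
has at most two atoms. In this case $\Pi\le\frac92P_-R_-^2<7$ when $R_+\le R_-/2$, and
$\Pi\le4P_-R_-^2+9P_+R_+^2<7$ otherwise. Every case contradicts $\Pi\ge8$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{line}]
We apply similarities to the $x_j$ and to the $y_j$, which does not affect the second line
of \eqref{frame}, so that
$$1=x_1>x_2>x_3>x_4>x_5=-1,\qquad |y_j-y_l|^2=\frac2{\Delta_{jl}},\qquad
 y_1=(-\tfrac12,0),\quad y_5=(\tfrac12,0),$$
where $\Delta_{jl}=|x_j-x_l|$. Reversing the labels inverts $t$ and exchanges $c_2$ with
$c_4$. So we may assume that $x_2+x_4\ge0$, and we prove that $t<1$ and $|c_2|<|c_4|$.

For $j=2,3,4$, the distances from $y_1$ and $y_5$ give $y_j=(X(x_j),\pm Y(x_j))$, where
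$$
 X(x)=\frac{2x}{1-x^2},\qquad \kappa(x)=\frac{1+x^2}{1-x^2},\qquad
 Y=\sqrt{2-(\kappa-\tfrac12)^2},\qquad X^2+Y^2=\kappa+\tfrac34 .
$$
We write $X_j=X(x_j)$, and similarly for the other functions. Since
$\kappa_j\le\frac12+\sqrt2$, we have $|x_j|<0.57$ and $1-x_j^2>0.68$. Moreover $X'\ge2$, and
$Y$ is even and decreasing in $|x|$, with $Y(0)=\sqrt{7/4}<1.33$. We shall use these lower
bounds:
$$
\begin{array}{c|ccccccc}
 x&0.15&0.2&0.32&0.35&0.4&3/7&0.5\\ \hline
 Y(x)>&1.3&1.28&1.2&1.18&1.1&1.04&0.79
\end{array}
$$

\emph{Step 1: $\Delta_{23},\Delta_{34}>\frac14$ and $\Delta_{24}<0.8$.} For
$j,l\in\{2,3,4\}$ we have
$$(X_j-X_l)^2=(\kappa_j-\kappa_l)^2+\frac{4\Delta_{jl}^2}{(1-x_j^2)(1-x_l^2)} .$$
The points $(\kappa-\frac12,\pm Y)$ lie on a circular arc of diameter $\sqrt7$. Hence
$2/\Delta_{jl}\le7+9\Delta_{jl}^2$, which gives the lower bounds. The upper bound follows
from $2/\Delta_{24}\ge4\Delta_{24}^2$. As a consequence,
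$$x_2>0,\qquad -0.15<x_3<0.32,\qquad -0.4<x_4<0.07 .$$

\emph{Step 2: $y_3$ lies strictly on one side of the horizontal axis, and $y_2,y_4$ lie
strictly on the other.} By Step 1, $\Delta_{23}<0.55$ and
$$0<X_2-X_3=(X_2-X_4)-(X_3-X_4)\le\sqrt{2/(\Delta_{23}+\tfrac14)}-\tfrac12 .$$
The squared difference of the ordinates of $y_2$ and $y_3$ is
$2/\Delta_{23}-(X_2-X_3)^2$. It exceeds $5.7-2.25$ if $\Delta_{23}\le0.35$, and
$3.63-1.76$ otherwise. In both cases it is larger than $Y(0)^2=\frac74$, so the ordinates
have opposite signs. The same argument applies to $y_3$ and $y_4$.

\emph{Step 3: $\Delta_{34}<\frac13$.} First, $2/\Delta_{34}\ge(1.2+1.1)^2$, so
$\Delta_{34}<0.4$. Then one of $|x_3|,|x_4|$ is at most $0.2$. Hence
$2/\Delta_{34}\ge(1.28+1.1)^2+4\Delta_{34}^2$, which fails for $\Delta_{34}\ge\frac13$.

\emph{Step 4: $x_3>0$.} Otherwise $X_3\le0$, $Y_3>1.3$ and $\Delta_{23}\ge x_2$. Thus
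$$2=\Delta_{23}|y_2-y_3|^2\ge x_2\big(\kappa_2+\tfrac34+2.6\,Y_2+1.69\big).$$
The right-hand side exceeds $0.5\cdot4.1>2$ if $x_2\ge0.5$, and $0.35\cdot5.77>2$ if
$0.35\le x_2\le0.5$. So $|x_4|\le x_2<0.35$. As $X(0.35)<0.8$, we reach the contradiction
$$2=\Delta_{24}|y_2-y_4|^2\le0.7\,(1.6^2+0.15^2)<2 .$$

\emph{Step 5: $t<1$.} Suppose that $(1-x_2)\Delta_{34}\ge(1+x_4)\Delta_{23}$. Since
$1-x_2\le1+x_4$, we get $\Delta_{23}\le\Delta_{34}$, and so $\Delta_{24}<\frac23$. By Steps
1 and 3 we also have $1-x_2>\frac34(1+x_4)$. Together with
$(1-x_2)+(1+x_4)=2-\Delta_{24}>\frac43$, this gives $x_2<\frac37$. Hence
$-\frac37<x_4<0$. For $|x|\le\frac37$ we have $|X(x)|\le2.45\,|x|$. This leads to the
contradiction
$$2=\Delta_{24}|y_2-y_4|^2\le\tfrac23\big((2.45\cdot\tfrac23)^2+0.29^2\big)<2 .$$

\emph{Step 6: $|c_2|<|c_4|$.} Let $Z(x)=X(x)+x/2$. Eliminating $c_1-c_5$ from
$\sum c_jx_j=0$ and $\sum c_jy_j=0$, we find
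$$c_2Z_2+c_3Z_3+c_4Z_4=0,\qquad c_3Y_3=c_2Y_2+c_4Y_4 .$$
Therefore $\alpha c_2+\beta c_4=0$, where $\alpha=Z_2Y_3+Y_2Z_3$ and
$\beta=Z_4Y_3+Y_4Z_3$. The function $Z$ is odd, $Z'\ge2.5$ and $Z(0.32)<0.88$. So
$\alpha+\beta>0$ by Step 4, and
$$\alpha-\beta=(Z_2-Z_4)Y_3-(Y_4-Y_2)Z_3>1.25\cdot1.2-1.33\cdot0.88>0 .$$
Thus $|\beta|<\alpha$. If $c_4=0$, then $c_2=c_3=0$ and $c_1\pm c_5=0$, against the strict
inequality in \eqref{frame}. So $c_4\ne0$, and $|c_2|<|c_4|$.
\end{proof}

\section{The first excited state}

\begin{proof}[Proof of Theorem \ref{main}]
Since $m\ge2$, complex solutions are solutions with values in $\R^m$. Lemma \ref{two} and
Propositions \ref{thr} and \ref{upper} give
$$2E_0\le E_*<k_NE_0 .$$

Let $E<\min\{k_NE_0,E_*+E_0\}$, and let $(u_n)$ be excited states with $E(u_n)\le E$. We
decompose this sequence by Lemma \ref{prof}. Its profiles satisfy
$$2E_0\le\sum_{j=1}^JE(Q^j)\le E .$$
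If they were all ground states, we would have $2\le J<k_N$. Proposition \ref{split} would
then give a solution of \eqref{BX} with $2\le k<k_N$, which contradicts Theorem
\ref{nobal}.

So one profile is an excited state, and its energy is at least $E_*$. As $E<E_*+E_0$, it is
the only profile. After rescaling, $u_n$ converges to it weakly in $\D$ and the norms
converge, so the convergence is strong. This proves the compactness statement.

Taking $E$ slightly larger than $E_*$ and a minimizing sequence, we conclude that $E_*$ is
attained. Lemma \ref{two} then shows that $E_*>2E_0$.
\end{proof}

\end{document}
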